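\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dw}{\frac{d\omega}{2\pi}}

\begin{document}

\title{Capacity per Unit Energy with a Peak Constraint: General Fading Laws, Multiple Antennas, and Delay Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noncoherent fading channels with a peak constraint are studied in discrete and continuous time. For flat Rayleigh fading, Sethuraman and Hajek showed that the capacity per unit energy is the mean channel gain minus the information, per unit energy, that a full-power carrier reveals about the fading. This formula is shown to hold for every stationary ergodic fading law of finite power and any number of receive antennas. Without ergodicity, the capacity per unit energy is the essential infimum of the formula over the ergodic components. A strong converse holds for mixing fading in discrete time. Exact expressions are also given for two broad classes of channels with several transmit antennas.

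For Rayleigh channels with delay spread, Viterbi's frequency-shift keying rate is shown to be optimal whenever the Doppler profiles at different delays have nested level sets. This covers all separable and all symmetric unimodal scattering functions. For two paths with arbitrary profiles, a linear chirp is optimal. For three paths every chirp can be suboptimal, and in general the capacity per unit energy is NP-hard to compute.
\end{abstract}
\begin{center}\small\bfseries Index Terms\end{center}
Capacity per unit cost, correlated fading, non-Gaussian fading, MIMO, WSSUS channels, strong converse

\section{INTRODUCTION}

Consider a fading channel whose realization is known at neither end of the link. If the input may have arbitrarily large peaks, the capacity per unit energy equals the mean channel gain, and the dynamics of the fading play no role. A peak constraint $|x(t)|^2\le P$ changes this. For scalar, ergodic, flat Rayleigh fading of unit variance, with $S$ the density of the absolutely continuous part of its spectrum, Sethuraman and Hajek \cite{SH05} proved that
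\begin{equation}\label{eq:SH}
C_p(P)=1-\frac1P\int\log(1+PS(\omega))\dw .
\end{equation}
They observed that the integral is the rate at which a constant full-power input reveals the fading. Their proof works with determinants of covariance matrices, and so it depends on the Gaussian law. They left open the extensions to multiple-input multiple-output (MIMO) channels correlated in time and space, and to wide-sense stationary uncorrelated scattering (WSSUS) channels.

This paper first removes the Gaussian and ergodic hypotheses from (\ref{eq:SH}). With one transmit antenna and flat fading, the capacity per unit energy is found for every stationary fading process of finite power. The two extensions are then taken up. Exact formulas are obtained for MIMO channels with independent transmit antennas of arbitrary law, and for Gaussian MIMO channels whose spectral density matrices are totally ordered. The latter class allows arbitrary spatial correlation with a common Doppler spectrum. For WSSUS channels, exact formulas are obtained for nested Doppler profiles and for two arbitrary paths. These formulas suggest that the best linear chirp is optimal for every scattering function. That statement is disproved, and it is shown that no efficiently computable formula can replace it unless $\mathrm{P}=\mathrm{NP}$.

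The closest earlier results are the following. Chen and Veeravalli \cite{CV07} extended (\ref{eq:SH}) to block-stationary Gaussian fading. The infinite-bandwidth capacity of the flat Rayleigh channel was found in \cite{ZL07,SH06}. Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL09} treated Rayleigh MIMO channels with independent entries, and separable delay spread, in the limit of vanishing peak power. Schuster {\em et al.} \cite{SDBP09} gave bounds and wideband asymptotics under Kronecker correlation, and Srinivasan and Varanasi \cite{SV09} treated block fading at low SNR. The formulas given here hold at every peak power. For WSSUS channels with a peak constraint in time, Viterbi's analysis of frequency-shift keying (FSK) \cite{Viterbi67} gives a lower bound on the infinite-bandwidth capacity. Durisi {\em et al.} \cite{DSBS10} gave an upper bound in a discretized underspread model, and showed that the bounds meet for a special class of channels. The WSSUS results below apply to the continuous-time channel itself and need no underspread approximation.

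Several ideas in the proofs are borrowed. Pulse position coding for capacity per unit cost follows Verd\'u \cite{Verdu90}. Comparison with a full-power observation of Gaussian fading appears in \cite{SWHL09,DSBS10}, and the splitting of an observation into SNR layers is the incremental channel of Guo, Shamai and Verd\'u \cite{GSV05}. The eigenvalue bound for WSSUS channels is in the spirit of the Berezin--Lieb inequalities \cite{Lieb73}. Converses based on hypercontractivity inequalities were developed in \cite{LHV19}. The hardness proof starts from the clique problem for circulant graphs \cite{CGV98}.

Section \ref{sec:prelim} gives the definitions and a coding proposition. The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:examples}. Sections \ref{sec:coding}--\ref{sec:wssus} contain the proofs, and Section \ref{sec:conclusion} concludes. Logarithms are natural.

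\section{Preliminaries}\label{sec:prelim}

Time is either discrete or continuous. In discrete time, $\int dt$ denotes a sum, $\omega$ ranges over the reals modulo $2\pi$, and the time index is often a subscript. The flat fading channel is
\begin{equation}\label{eq:model}
Y(t)=H(t)x(t)+W(t).
\end{equation}
Here $x$ is the scalar input, and $H$ is a measurable stationary process in $\IC^{n_R}$ with $\sigma^2=E\|H(0)\|^2<\infty$. The noise $W$ is proper complex white Gaussian, has unit spectral density at each antenna, and is independent of $H$. In continuous time the integral of $Y$ is observed, and the bandwidth is unrestricted. The energy of $x$ is $\|x\|^2=\int|x(t)|^2dt$.

\begin{defn}
A $(T,M,\nu,P,\epsilon)$ code has $M$ signals supported in $[0,T]$, each with $\|x\|^2\le\nu$ and $|x(t)|^2\le P$, and a decoder with average error probability at most $\epsilon$. Let $C_p^\epsilon(P)$ be the supremum of the numbers $R$ such that, for all large $\nu$, some such code has $\log M\ge R\nu$. The {\em capacity per unit energy} is $C_p(P)=\lim_{\epsilon\downarrow0}C_p^\epsilon(P)$. The capacity per unit time $C(P_{ave},P)$ is defined likewise, with $\nu=P_{ave}T$ and $\log M\ge RT$ for all large $T$.
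\end{defn}

The same definitions apply to the MIMO and WSSUS models introduced later. Let $P_x$ be the output law for input $x$, and let $D(x)=D(P_x\|P_0)$. If $G_x$ is the noiseless output, then
\begin{equation}\label{eq:DI}
D(x)=E\|G_x\|^2-I(G_x;Y).
\end{equation}
If $G_x$ is proper Gaussian with mean $m$ and covariance operator $K_x$, this becomes (see \cite{SubH02})
\begin{equation}\label{eq:DG}
D(x)=\|m\|^2+\tr f(K_x),\qquad f(\lambda)=\lambda-\log(1+\lambda).
\end{equation}

For a stationary process $G$ of finite power, let $D_T$ be the divergence of $G+W$ from $W$ on an interval of length $T$. Since $W$ is white, $D_T$ is superadditive. Define
\[
d[G]=\lim_{T\to\infty}D_T/T=\sup_T D_T/T .
\]
A proper Gaussian $G$ with mean $m$ and spectral density matrix $\bS$ is ergodic, and by Szeg\H{o}'s theorem and its vector and continuous-time forms \cite{Pinsker,WM57},
\begin{equation}\label{eq:szego}
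d[G]=\|m\|^2+\int\tr f(\bS(\omega))\dw .
\end{equation}
Every stationary law is a mixture of ergodic laws. The random ergodic component is denoted by $\xi$, and a subscript $\xi$ marks a quantity computed under that component.

\begin{prop}\label{prop:coding}
(a) If $D(x)\le c\|x\|^2$ for all admissible inputs $x$, then every code satisfies $(1-\epsilon)\log M\le c\nu+\log2$. In particular, $C_p\le c$.

(b) Let $G$ be stationary. Suppose that for each $T$ there is an admissible input of energy $pT+O(1)$ and duration $T+O(1)$ with the following property. Its noiseless output on some interval of length $T$, multiplied by a known function of modulus one, is distributed as a segment of $G$. Then $C_p\ge\essinf_\xi d_\xi[G]/p$.
\end{prop}

The proof is in Section \ref{sec:coding}.

\section{Main results}\label{sec:main}

\subsection{General fading laws}

For the channel (\ref{eq:model}), let $I(p)$ be the mutual information rate between $H$ and $\sqrt p\,H+W$. Let $d(p)=d[\sqrt p\,H]=\sigma^2p-I(p)$.

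\begin{prop}\label{prop:main}
In discrete or continuous time, if $H$ is ergodic then
\begin{equation}\label{eq:main}
C_p(P)=\sigma^2-\frac{I(P)}{P}.
\end{equation}
For an arbitrary stationary $H$,
\begin{equation}\label{eq:nonerg}
C_p(P)=\essinf_\xi\Big(\sigma_\xi^2-\frac{I_\xi(P)}{P}\Big).
\end{equation}
\end{prop}

The converse rests on the inequality $D(x)\le\int d(|x(t)|^2)dt$, proved in Lemma \ref{lem:layer}. It says that, per unit time, a power level is most useful when it is held constant for a long time.

\begin{prop}\label{prop:strong}
In discrete time, if $H$ is mixing, then $C_p^\epsilon(P)=\sigma^2-I(P)/P$ for every $0<\epsilon<1$.
\end{prop}

Ergodicity alone is not enough for this strong converse. Let $H$ be the sequence $\ldots,\sqrt2,0,\sqrt2,0,\ldots$ with a uniformly random shift. Then $C_p(P)=1$, but signaling only at even times gives $C_p^\epsilon(P)\ge2$ for $\epsilon>1/2$.

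\subsection{Extension to multiple transmit antennas}

Let time be discrete, and let $Y_k=H_kx_k+W_k$, where $H$ is a stationary process of $n_R\times n_T$ matrices. The energy of an input is $\sum_k\|x_k\|^2$.

\begin{prop}\label{prop:columns}
Suppose the columns of $H$ are independent, ergodic, zero-mean processes of finite power, with otherwise arbitrary laws. Let $\sigma_j^2$ and $I_j$ refer to column $j$. Under the constraint $\|x_k\|^2\le P$,
\[
C_p(P)=\max_j\Big(\sigma_j^2-\frac{I_j(P)}{P}\Big).
\]
\end{prop}

Next let $H$ be proper Gaussian with mean $\bar H$, and let $\mathrm{vec}(H_k-\bar H)$ have spectral density matrix $\bS(\omega)$. For $v\in\IC^{n_T}$, let $U_v=v^{\top}\otimes I$. Then $U_v\bS U_v^*$ is the spectral density of $(H_k-\bar H)v$. Call $\bS$ {\em ordered} if any two of its values are comparable in the positive semidefinite order. This holds if $\bS(\omega)=S(\omega)\Sigma$, for any scalar spectrum $S$ and any spatial covariance $\Sigma$.

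\begin{prop}\label{prop:ordered}
Suppose $\bS$ is ordered or, more generally, that the rows of $H$ fall into independent groups, each with an ordered spectral density. Let the peak constraint be $x_k\in\mathcal X$, where $\mathcal X\subset\IC^{n_T}$ is any set containing $0$ and some other point. Then
\begin{equation}\label{eq:mimo}
C_p=\sup_{v\in\mathcal X\setminus\{0\}}\frac1{\|v\|^2}\Big(\|\bar Hv\|^2+\int\tr f\big(U_v\bS(\omega)U_v^*\big)\dw\Big).
\end{equation}
\end{prop}

Thus a fixed beam is optimal, under both sum and per-antenna constraints. Section \ref{sec:exmimo} shows that the ordering hypothesis cannot be dropped.

\subsection{Extension to delay spread}

Consider a scalar Rayleigh WSSUS channel in discrete or continuous time. Let $\mu$ be a measure on a bounded set of delays, such as counting measure on a set of taps or Lebesgue measure on an interval. Let $S(\omega,\tau)\ge0$ be the scattering function, with $\sigma^2=\iint S\dw\mu(d\tau)<\infty$. The noiseless output is zero-mean proper Gaussian with covariance operator
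\begin{equation}\label{eq:K}
K_x=\iint S(\omega,\tau)\,\phi_{\omega,\tau}\phi_{\omega,\tau}^*\dw\,\mu(d\tau),\qquad \phi_{\omega,\tau}(t)=e^{\ii\omega t}x(t-\tau).
\end{equation}
For finitely many taps this is the channel $Y(t)=\sum_\tau H_\tau(t)x(t-\tau)+W(t)$, with independent $H_\tau$ of spectral density $S(\cdot,\tau)$.

For real $\theta$, define
\[
q_\theta(\omega)=\int S(\omega+\theta\tau,\tau)\mu(d\tau),\qquad
V_\theta(P)=\sigma^2-\frac1P\int\log(1+Pq_\theta(\omega))\dw ,
\]
and let $V(P)=\sup_\theta V_\theta(P)$. The quantity $V_0(P)$ is Viterbi's rate per unit energy. The rate $V_\theta(P)$ is achieved by the linear chirp $\sqrt P\,e^{\ii\theta t^2/2}$.

Let $S^*(u,\tau)$, $u>0$, be the decreasing rearrangement of $S(\cdot,\tau)$ with respect to $d\omega/2\pi$, and let $q^*(u)=\int S^*(u,\tau)\mu(d\tau)$. Call a family of functions {\em nested} if their level sets $\{\omega:S(\omega,\tau)>c\}$, over all $\tau$ and all $c>0$, are totally ordered by inclusion.

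\begin{prop}\label{prop:nested}
For every scattering function,
\begin{equation}\label{eq:bounds}
V(P)\le C_p(P)\le\sigma^2-\frac1P\int_0^\infty\log(1+Pq^*(u))\,du .
\end{equation}
If the profiles $\omega\mapsto S(\omega+\theta\tau,\tau)$ are nested for some $\theta$, then the bounds coincide and $C_p(P)=V_\theta(P)$. In particular, $C_p(P)=V_0(P)$ if $S(\omega,\tau)=S(\omega)a(\tau)$, or if every $S(\cdot,\tau)$ is a nonincreasing function of $|\omega|$.
\end{prop}

\begin{prop}\label{prop:two}
For two taps with arbitrary spectral densities, $C_p(P)=V(P)$.
\end{prop}

\begin{cor}\label{cor:wideband}
In continuous time, $C(P_{ave},P)=P_{ave}C_p(P)$ for $0<P_{ave}\le P$, for the channels of Proposition \ref{prop:main} and for every WSSUS channel with $C_p(P)=V(P)$.
\end{cor}

Thus Viterbi's FSK rate, with a duty cycle, is the infinite-bandwidth capacity for nested profiles. The last result shows why some hypothesis is needed.

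\begin{prop}\label{prop:hard}
(a) There is a discrete-time channel with three taps for which $C_p(P)>V(P)$ whenever $0<P<0.03$.

(b) Consider discrete-time channels with finitely many taps and finitely supported autocorrelations, given by a full table of rational values indexed by delay and lag. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes $C_p(P)$ to within $\epsilon$ in time polynomial in $1/\epsilon$ and the length of the description of the channel and of $P$.
\end{prop}

\section{ILLUSTRATIVE EXAMPLES}\label{sec:examples}

\subsection{Non-Gaussian and nonergodic fading}

The proper Gaussian law maximizes entropy for a given covariance. Hence, by (\ref{eq:main}), Rayleigh fading has the smallest capacity per unit energy among ergodic zero-mean laws with a given spectral density. An analogous statement at high SNR is in \cite{KL10}.

In continuous time, Duncan's theorem \cite{Duncan70} states that $I(P)/P$ is the steady-state causal mean square error in estimating $H$ from $\sqrt PH+W$. So for ergodic fading, $C_p(P)$ is the power of the causal estimate $\hat H$. For example, let $H(t)=\pm1$ flip sign at rate $\lambda$, and put $z=\lambda/(2P)$. The stationary density of $\hat H$ on $(-1,1)$ is proportional to $(1-m^2)^{-2}\exp(-2z/(1-m^2))$ \cite{GSV05}. The substitution $m=\tanh(s/2)$ gives
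\[
C_p(P)=\frac{\mathsf K_1(z)-\mathsf K_0(z)}{\mathsf K_1(z)+\mathsf K_0(z)},
\]
where $\mathsf K_0,\mathsf K_1$ are modified Bessel functions of the second kind.

For a nonergodic example, let $H(t)=A+\tilde H(t)$. Here $\tilde H$ is ergodic with zero mean, and $A$ is an independent random line-of-sight term. By (\ref{eq:nonerg}), the term $A$ adds exactly $\essinf\|A\|^2$ to the capacity per unit energy of $\tilde H$.

\subsection{Multiple antennas}\label{sec:exmimo}

Let $\bar H=0$ and $\bS(\omega)=S(\omega)A\otimes B$. Let $\alpha$ be the largest eigenvalue of the transmit correlation $A$, and let $\beta_r$ be the eigenvalues of the receive correlation $B$. Under the constraint $\|x_k\|^2\le P$, equation (\ref{eq:mimo}) gives
\[
C_p(P)=\frac1P\sum_r\int f\big(P\alpha\beta_rS(\omega)\big)\dw .
\]

In contrast, let $H_k=(g_k,g_{k-1})$, with $g$ i.i.d.\ standard proper Gaussian. A fixed beam $v$ sees a spectrum whose square integrates to $\|v\|^4+2|v_1v_2|^2\le\frac32\|v\|^4$. Since $f(\lambda)\le\lambda^2/2$, the right side of (\ref{eq:mimo}) is at most $3P/4$. The input $(\sqrt P,0),(0,\sqrt P)$ sees one coefficient twice. Repeating it gives the rate $f(2P)/(2P)\ge P-\frac43P^2$, which is larger when $P<3/16$.

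\subsection{Gauss--Markov, Clarke, and two-path channels}

Gauss--Markov taps with autocorrelations $a_\tau\rho_\tau^{|t|}$, $0<\rho_\tau<1$, have symmetric unimodal spectra. Hence $C_p(P)=V_0(P)$, even if the coherence times of the taps differ. The same formula holds for Clarke taps with a common maximum Doppler shift, since that channel is separable.

Now take two taps with spectra $\frac12S(\omega)$ and $\frac12S(\omega-\omega_1)$, where $S$ is bounded with unit power and the two supports are disjoint. A chirp aligns the spectra, and $C_p(P)$ is given by (\ref{eq:SH}). A tone achieves only $C_p(P/2)$, which is half as much in the limit $P\to0$.

\section{Proof of the Proposition in Section \ref{sec:prelim}}\label{sec:coding}

For (a), let $X$ be a uniformly chosen codeword. Then $I(X;Y)\le E[D(X)]\le c\nu$, and Fano's inequality gives the claim. Part (b) uses a sliding-window detector.

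\begin{lemma}\label{lem:detector}
Let $0<R<\essinf_\xi d_\xi[G]$ and $\epsilon>0$. There are a constant $m$ and continuous functions $\Lambda_T$ of the observation on $[0,T]$ with two properties. If $W$ is observed, then $\Pr[\Lambda_T\ge RT]\le me^{-RT}$. If $G+W$ is observed, then $\Pr[\Lambda_T>RT]\ge1-\epsilon$ for all large $T$.
\end{lemma}
\begin{IEEEproof}
The observation in a window of integer length $L$ lies in a Polish space. In continuous time it is the path of increments of the integrated output, with the uniform norm. Let $Q_0$ be its law under noise alone. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE97} states that $D(Q\|Q_0)$ is the supremum of $E_Q[g]$ over bounded continuous $g$ with $E_{Q_0}[e^g]=1$.

Thus $\{Q:D(Q\|Q_0)>RL\}$ is the union of the weakly open sets $\{Q:E_Q[g]>RL\}$. The space of laws is separable and metrizable, so countably many of these sets cover the union. Almost every $\xi$ has $D_{L,\xi}>RL$ for some $L$. Hence there are finitely many pairs $(g_1,L_1),\ldots,(g_m,L_m)$ such that, with probability at least $1-\epsilon/2$, some $i$ satisfies $E_\xi[g_i]>RL_i$. Put
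\[
\Lambda_T^i=\frac1{L_i}\int_0^{T-L_i}g_i(\text{window starting at }t)\,dt,\qquad \Lambda_T=\max_i\Lambda_T^i .
\]
Given $\xi$, the pair $(G,W)$ is ergodic, because it is the product of an ergodic process and a mixing one. So $\Lambda^i_T/T\to E_\xi[g_i]/L_i$ almost surely, which gives the second property.

For the first, note that $\Lambda^i_T$ is an average, over offsets $a\in[0,L_i)$, of sums of $g_i$ over the disjoint windows starting at $a,a+L_i,\ldots$. Under noise alone each such sum has exponential moment one. Jensen's inequality gives $E[\exp\Lambda_T^i]\le1$, and Markov's inequality completes the proof.
\end{IEEEproof}

Fix $R'<R$ and form $M=\lceil e^{R'T}\rceil$ time slots, separated by guard intervals longer than the delay spread. Send the given input in the slot indexed by the message. In each slot the decoder applies the known unimodular factor, which preserves the noise law, and tests whether $\Lambda_T>RT$. The other slots contain only noise, so the error probability is at most $\epsilon+Mme^{-RT}$ for large $T$. The energy is $pT+O(1)$. This proves (b).

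\section{PROOF OF PROPOSITION \ref{prop:main}}\label{sec:proofmain}

The proof has three steps. The following lemma is established in discrete time, then in continuous time, and is finally applied to each ergodic component.

\begin{lemma}\label{lem:layer}
For any stationary $H$, the function $d$ is convex, nondecreasing and $\sigma^2$-Lipschitz, with $d(0)=0$. Every input of finite duration and energy satisfies
\begin{equation}\label{eq:layer}
D(x)\le\int d(|x(t)|^2)\,dt .
\end{equation}
\end{lemma}

\subsection{Layering in discrete time}

On a window of length $n$, the mutual information is concave and nondecreasing in the SNR, with slope at most $n\sigma^2$ \cite{GSV05}. This gives the stated properties of $d$. By (\ref{eq:DI}), it remains to prove that $I(H;Y)\ge\sum_kI(|x_k|^2)$.

Let $p_1<\cdots<p_m$ be the nonzero values of $|x_k|^2$. Set $p_0=0$ and $A_j=\{k:|x_k|^2\ge p_j\}$. With independent noise processes $W^j$, define the layers
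\[
Z_k^j=\sqrt{p_j-p_{j-1}}\,H_k+W_k^j .
\]
The combination $p_j^{-1/2}\sum_{i\le j}\sqrt{p_i-p_{i-1}}\,Z^i_k$ has the form $\sqrt{p_j}H_k$ plus standard noise. It is a sufficient statistic for $H$ in $(Z_k^1,\ldots,Z_k^j)$. The phase of $x_k$ can be removed by the receiver. Therefore $I(H;Y)$ equals the information about $H$ in $\{Z_k^j:1\le j\le m,\ k\in A_j\}$.

Expand this information by the chain rule, layer by layer, and in time order within each layer. The term indexed by $(j,k)$ is $h(Z_k^j\mid\mathcal C)-h(W_0)$, where $\mathcal C$ is a finite subset of
\[
\{Z_l^i:i<j,\ l\in\IZ\}\cup\{Z_l^j:l<k\}.
\]
Let $\iota_j$ be the infimum of this expression over all such finite sets. By stationarity, $\iota_j$ does not depend on $k$. Hence
\begin{equation}\label{eq:iota}
I(H;Y)\ge\sum_j|A_j|\,\iota_j .
\end{equation}

Apply the same expansion to layers $1,\ldots,j$ observed at all times $1,\ldots,n$. The terms are bounded. The conditioning set of term $(i,k)$ contains the shift by $k$ of any fixed allowed finite set, once $k$ and $n-k$ are large. Since conditioning reduces entropy, that term tends to $\iota_i$. Dividing by $n$ gives $I(p_j)=\iota_1+\cdots+\iota_j$. So the right side of (\ref{eq:iota}) is $\sum_kI(|x_k|^2)$, as required.

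\subsection{Passage to continuous time}

As in \cite{SH05}, the channel is sampled on finer and finer grids. Let $\Delta=2^{-K}$, and let $x$ be constant on the intervals $[k\Delta,(k+1)\Delta)$. The normalized increments of the integrated output form a discrete-time channel. Its input is $\sqrt\Delta\,x(k\Delta)$, and its fading is the stationary process $\Delta^{-1}\int_{k\Delta}^{(k+1)\Delta}H(t)\,dt$, of power at most $\sigma^2$. Let $d^\Delta$ and $D^\Delta$ refer to this channel.

Divergence increases to its full value along an increasing sequence of generating $\sigma$-fields \cite{Pinsker}. Hence $d(p)=\sup_\Delta d^\Delta(\Delta p)/\Delta$, so $d$ inherits the stated properties. Also, for a dyadic step function $x$,
\[
D(x)=\lim_{\Delta\to0}D^\Delta(x)\le\int d(|x(t)|^2)\,dt .
\]
For general $x$, take dyadic step functions $x_n\to x$ in $L^2$. Conditioning on $H$ gives $D(P_{x_n}\|P_x)\le\sigma^2\|x_n-x\|^2$, so $P_{x_n}\to P_x$ in total variation. The left side of (\ref{eq:layer}) is therefore lower semicontinuous along this sequence. The right side converges because $d$ is Lipschitz. This proves Lemma \ref{lem:layer}.

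\subsection{Identifying the capacity}

Let $c_\xi=d_\xi(P)/P=\sigma_\xi^2-I_\xi(P)/P$. Proposition \ref{prop:coding}(b), with $G=\sqrt PH$, gives $C_p(P)\ge\essinf c_\xi$.

For the converse, let $c>\essinf c_\xi$ and $\delta=\Pr[c_\xi<c]>0$. A code with error probability $\epsilon<\delta$ has error probability at most $\epsilon/\delta$ under some component $\xi$ with $c_\xi<c$ and $\sigma_\xi^2<\infty$. For this component, convexity gives $d_\xi(p)\le c_\xi p$ for $p\le P$. Lemma \ref{lem:layer} then gives $D_\xi(x)\le c\|x\|^2$ for all admissible $x$. By Proposition \ref{prop:coding}(a),
\[
(1-\epsilon/\delta)\log M\le c\nu+\log2 .
\]
Letting $\nu\to\infty$ and then $\epsilon\to0$ yields $C_p(P)\le c$. This proves (\ref{eq:nonerg}), of which (\ref{eq:main}) is a special case.

\section{STRONG CONVERSE: Proof of Proposition \ref{prop:strong}}\label{sec:strong}

Let $Z=\sqrt PH+W$, which is mixing. Let $\gamma$ be the law of $W_0$, and let $L_k>0$ be the conditional density of $Z_k$ given its entire past, relative to $\gamma$. The variables $\ell_k=\log L_k(Z_k)$ are stationary. By continuity of divergence along increasing $\sigma$-fields,
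\[
E[\ell_0]=\lim_n(D_{n+1}-D_n)=d(P),
\]
where $D_n$ is the divergence of $Z_1^n$ from $W_1^n$. The negative part of $\ell_0$ is integrable because $y\log y$ is bounded below, so $\ell_0$ is integrable.

For a codeword $x$ of length $n$, put $w_k=|x_k|^2/P\in[0,1]$. The output can be realized as
\[
Y_k=(x_k/\sqrt P)Z_k+\sqrt{1-w_k}\,W_k',
\]
with fresh noise $W'$.

Nelson's inequality \cite{Nelson73} states the following. If $U,W'$ are independent with law $\gamma$ and $U'=aU+\sqrt{1-|a|^2}\,W'$, then $E[\varphi(U')\psi(U)]\le\|\varphi\|_{r}\|\psi\|_{s}$ whenever $r,s\ge1$ and $(r-1)(s-1)\ge|a|^2$. Fix $0<\theta<1/2$ and let $\beta=\theta/(1-\theta)$. The exponents $r=1/\theta$ and $s=1/(1-\beta w_k)$ satisfy the condition with $|a|^2=w_k$. So for $\varphi\ge0$,
\[
E\big[\varphi(Y_k)^\theta e^{-\beta w_k\ell_k}\,\big|\,Z_l,W'_l:l<k\big]
=E_{U,U'}\big[\varphi(U')^\theta L_k(U)^{1-\beta w_k}\big]\le\Big(\int\varphi\,d\gamma\Big)^\theta .
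\]
Apply this for $k=n,n-1,\ldots,1$, starting from the indicator of a decoding set $B$. The result is $E[1_B(Y)\exp(-\beta\sum_kw_k\ell_k)]\le P_0(B)^\theta$. Thus, for any $c$,
\[
P_x(B)\le\Pr\Big[\sum_kw_k\ell_k>c\nu\Big]+e^{\beta c\nu}P_0(B)^\theta .
\]
The decoding sets are disjoint and $y^\theta$ is concave. Averaging over the codewords gives
\begin{equation}\label{eq:sc}
1-\epsilon\le\max_x\Pr\Big[\sum_kw_k\ell_k>c\nu\Big]+e^{\beta c\nu}M^{-\theta}.
\end{equation}

It remains to prove a uniform law of large numbers, as in Blum and Hanson \cite{BH60}. Given $\delta>0$, write $\ell_k-d(P)=g_k+g_k'$, where $g$ is a bounded zero-mean stationary function of $Z$ and $E|g_k'|\le\delta$. By mixing, the autocorrelation $R_g(j)$ tends to zero. Since $w_k\le1$ and $\sum w_k\le\nu/P$, every $J$ satisfies
\[
\mathrm{Var}\Big(\sum_kw_kg_k\Big)\le\frac\nu P\sum_{|j|\le J}|R_g(j)|+\frac{\nu^2}{P^2}\sup_{|j|>J}|R_g(j)| .
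\]
As $J$ and $\delta$ are arbitrary, $E|\sum_kw_k(\ell_k-d(P))|=o(\nu)$, uniformly over codewords. For $c>d(P)/P$, the first term on the right of (\ref{eq:sc}) therefore vanishes as $\nu\to\infty$. It follows that $\log M\le c\nu/(1-\theta)+O(1)$. Letting $\theta\to0$ and $c\downarrow d(P)/P$ gives the converse. Achievability follows from Proposition \ref{prop:main}.

\section{EXTENSION TO MULTIPLE TRANSMIT ANTENNAS: Proofs of Propositions \ref{prop:columns} and \ref{prop:ordered}}\label{sec:mimo}

In both propositions, achievability follows from Proposition \ref{prop:coding}(b) with a constant input. Only the converses are needed.

\subsection{Independent columns}

Let $H^j$ be column $j$, and let $Z^j=\sqrt PH^j+W^j$, with independent noises. Let $Z^0$ be a further noise process. Put $a_{j,k}=x_{j,k}/\sqrt P$ for $j\ge1$, and $a_{0,k}=(1-\|x_k\|^2/P)^{1/2}$. The output can be realized as $Y_k=\sum_{j\ge0}a_{j,k}Z^j_k$, with $\sum_{j\ge0}|a_{j,k}|^2=1$.

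Given all $Z^j_l$ with $1\le l<k$, the vectors $Z^j_k$ are independent. Lieb's form of the entropy power inequality \cite{Lieb78} states that $h(\sum a_jU_j)\ge\sum|a_j|^2h(U_j)$ for independent $U_j$ and $\sum|a_j|^2=1$. Hence
\[
h(Y_k\mid Y_1^{k-1})-h(W_0)\ge\sum_{j\ge1}|a_{j,k}|^2\big(h(Z_k^j\mid Z^j_1,\ldots,Z^j_{k-1})-h(W_0)\big)\ge\sum_{j\ge1}|a_{j,k}|^2I_j(P).
\]
The last step holds because the conditional entropies decrease to the entropy rate. The sum of the left side over $k$ is $I(H;Y)$. Also $E\|H_kx_k\|^2=\sum_j\sigma_j^2|x_{j,k}|^2$. By (\ref{eq:DI}),
\[
D(x)\le\sum_{j,k}|x_{j,k}|^2\big(\sigma_j^2-I_j(P)/P\big),
\]
and Proposition \ref{prop:coding}(a) completes the proof.

\subsection{Ordered spectral densities}

The next lemma layers the spectrum in the way that Lemma \ref{lem:layer} layers the input power.

\begin{lemma}\label{lem:flood}
Let $g_k$ be a stationary vector process with ordered spectral density $\bS$. For matrices $U_1,\ldots,U_n$, let $K$ be the covariance of $(U_1g_1,\ldots,U_ng_n)$. Then
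\[
\log\det(I+K)\ge\sum_{k=1}^n\int\log\det\big(I+U_k\bS(\omega)U_k^*\big)\dw .
\]
\end{lemma}
\begin{IEEEproof}
Let $s(\omega)=\tr\bS(\omega)$. Since $\bS$ is ordered, $\bS(\omega)=\Theta(s(\omega))$ for a matrix function $\Theta$ with $\Theta(0)=0$ that is nondecreasing and $1$-Lipschitz in trace norm. Extend $\Theta$ to $[0,\infty)$ by continuity, linearly across gaps in its domain, and as a constant beyond the domain. Then $\Theta'\succeq0$ almost everywhere.

Let $K(r)$ be the covariance obtained when $\bS$ is replaced by $\Theta(\min\{r,s(\omega)\})$. Then $K(0)=0$ and $K(r)\to K$. Since the new density is at most $\Theta(r)$,
\[
K(r)\preceq B(r):=\bigoplus_kU_k\Theta(r)U_k^* .
\]
For almost every $r$, the derivative $K'(r)$ is the covariance belonging to the density $\Theta'(r)1\{s(\omega)>r\}$. It is positive semidefinite, and its diagonal blocks are $m(r)U_k\Theta'(r)U_k^*$, where $m(r)=\int1\{s(\omega)>r\}\dw$. Matrix inversion reverses order and $B(r)$ is block diagonal. Therefore
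\begin{align*}
\log\det(I+K)&=\int_0^\infty\tr\big[(I+K(r))^{-1}K'(r)\big]dr\ \ge\ \int_0^\infty\tr\big[(I+B(r))^{-1}K'(r)\big]dr\\
&=\sum_k\int_0^\infty m(r)\,\frac{d}{dr}\log\det\big(I+U_k\Theta(r)U_k^*\big)\,dr .
\end{align*}
By Fubini's theorem, the last expression is the claimed bound.
\end{IEEEproof}

Take $U_k=U_{x_k}$. Since $\tr K=\sum_k\int\tr(U_k\bS U_k^*)\dw$, the lemma and (\ref{eq:DG}) give
\[
D(x)\le\sum_k\Big(\|\bar Hx_k\|^2+\int\tr f\big(U_{x_k}\bS(\omega)U_{x_k}^*\big)\dw\Big).
\]
Both sides are additive over independent groups of rows. Proposition \ref{prop:coding}(a) now gives (\ref{eq:mimo}).

\section{EXTENSION TO DELAY SPREAD: Proofs of Propositions \ref{prop:nested}--\ref{prop:hard}}\label{sec:wssus}

\subsection{Nested profiles}

The chirp $x(t)=\sqrt P\,e^{\ii\theta t^2/2}$ satisfies
\[
x(t-\tau)\overline{x(t'-\tau)}=x(t)\overline{x(t')}\,e^{-\ii\theta\tau(t-t')}.
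\]
Send it on an interval extending $[0,T]$ by the maximum delay, and multiply the output by $e^{-\ii\theta t^2/2}$. By (\ref{eq:K}), the noiseless result on $[0,T]$ is stationary Gaussian with spectral density $Pq_\theta$. Proposition \ref{prop:coding}(b) and (\ref{eq:szego}) give $C_p(P)\ge V_\theta(P)$.

For the upper bound, let $x\ne0$ be admissible and put $T=\|x\|^2/P$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K_x$, with orthonormal eigenfunctions $e_i$. Fix $n$ and define
\[
m_\tau(\omega)=\sum_{i\le n}|\langle e_i,\phi_{\omega,\tau}\rangle|^2 .
\]
Bessel's inequality gives $m_\tau(\omega)\le\|x\|^2=PT$. Plancherel's theorem and the peak constraint give
\[
\int m_\tau(\omega)\dw=\sum_{i\le n}\int|e_i(t)|^2|x(t-\tau)|^2dt\le nP .
\]
Under these two constraints, $\int S(\omega,\tau)m_\tau(\omega)\dw$ is largest when $m_\tau=PT$ on the set of measure $n/T$ where $S(\cdot,\tau)$ is largest. Integrating over $\tau$ yields
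\[
\sum_{i\le n}\lambda_i\le T\int_0^{n/T}Pq^*(u)\,du .
\]
For $c>0$, take $n$ to be the number of eigenvalues above $c$ and subtract $nc$. This gives
\[
\sum_i(\lambda_i-c)_+\le T\int_0^\infty(Pq^*(u)-c)_+\,du .
\]
Since $f(\lambda)=\int_0^\infty(\lambda-c)_+(1+c)^{-2}dc$, it follows that $D(x)\le T\int_0^\infty f(Pq^*(u))\,du$. As $\int q^*=\sigma^2$, Proposition \ref{prop:coding}(a) gives (\ref{eq:bounds}).

Finally, suppose the profiles $S(\cdot+\theta\tau,\tau)$ are nested. Their rearrangements are still $S^*(\cdot,\tau)$. For each $u$ not exceeding the measure of the frequency axis, choose a set $E_u$ of measure $u$ such that, up to null sets, it contains every level set of smaller measure and lies in every other level set. This is possible because the level sets form a chain. Among sets of measure $u$, the set $E_u$ maximizes the integral of each profile, and hence of $q_\theta$. So $\int_0^uq^*=\int_{E_u}q_\theta\dw$ for every $u$, which shows that $q^*$ is the decreasing rearrangement of $q_\theta$. The upper bound then equals $V_\theta(P)$. This proves Proposition \ref{prop:nested}.

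\subsection{Two paths}

For $a,b\ge0$, let $g(a,b)=f(a+b)-f(a)-f(b)=\log\frac{(1+a)(1+b)}{1+a+b}\ge0$.

\begin{lemma}\label{lem:GT}
Let $(M_i)$ and $(N_j)$ be finite families of positive trace-class operators with $\sum M_i\preceq I$ and $\sum N_j\preceq I$. Let $A=\sum a_iM_i$ and $B=\sum b_jN_j$, with $a_i,b_j\ge0$. Then
\[
\tr f(A+B)\le\sum_if(a_i)\tr M_i+\sum_jf(b_j)\tr N_j+\sum_{i,j}g(a_i,b_j)\tr(M_iN_j).
\]
\end{lemma}
\begin{IEEEproof}
Compress all the operators by finite-rank projections increasing to $I$. Both sides converge, so it suffices to treat matrices. Add to each family one member, with coefficient zero, so that the family sums to $I$. The claim is then equivalent to
\begin{equation}\label{eq:GT}
\tr\log(I+A+B)\ge\sum_{i,j}\log(1+a_i+b_j)\tr(M_iN_j).
\end{equation}
Let $B=\sum_\beta\beta\Pi_\beta$ be the spectral decomposition. Insert the Golden--Thompson inequality $\tr e^{-s(A+B)}\le\tr(e^{-sA}e^{-sB})$ \cite{Bhatia97} in the identity $\log(1+y)=\int_0^\infty(1-e^{-sy})e^{-s}ds/s$. This gives
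\[
\tr\log(I+A+B)\ge\sum_\beta\tr\big[\Pi_\beta\log((1+\beta)I+A)\big].
\]
The logarithm is operator concave, so $\log(\sum c_iM_i)\succeq\sum(\log c_i)M_i$ for $c_i>0$ \cite{HP03}. Hence the last sum is at least
\[
\sum_{\beta,i}\log(1+\beta+a_i)\tr(\Pi_\beta M_i)=\sum_i\tr\big[M_i\log((1+a_i)I+B)\big].
\]
The same inequality for the family $(N_j)$ gives (\ref{eq:GT}).
\end{IEEEproof}

Let the taps have delays $\tau_1\ne\tau_2$ and spectra $S_1,S_2$. For an admissible $x$, put $T=\|x\|^2/P$ and
\[
M^l(E)=\frac1P\int_E\phi_{\omega,\tau_l}\phi_{\omega,\tau_l}^*\dw,\qquad l=1,2 .
\]
Then $\tr M^l(E)=T\int_E\dw$. By Plancherel's theorem, $M^l$ of the whole frequency axis is multiplication by $|x(t-\tau_l)|^2/P\le1$. With $w(t)=\overline{x(t-\tau_1)}x(t-\tau_2)/P$ and $\hat w$ its Fourier transform,
\[
\tr\big(M^1(E)M^2(E')\big)=\int_E\int_{E'}|\hat w(\omega-\omega')|^2\frac{d\omega'}{2\pi}\dw,\qquad\int|\hat w|^2\dw=\|w\|^2\le T .
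\]
Suppose first that $S_1$ and $S_2$ are simple functions. Lemma \ref{lem:GT} then gives
\begin{align*}
D(x)&\le T\int\big(f(PS_1)+f(PS_2)\big)\dw+T\sup_\alpha\int g\big(PS_1(\omega),PS_2(\omega-\alpha)\big)\dw\\
&=T\sup_\alpha\int f\big(PS_1(\omega)+PS_2(\omega-\alpha)\big)\dw=\|x\|^2\,V(P).
\end{align*}
The last equality holds because $\theta(\tau_1-\tau_2)$ takes every real value. For general spectra, approximate from below by simple functions. The approximating operators converge to $K_x$ in trace norm, so $\tr f$ converges, and their bounds are at most $\|x\|^2V(P)$. Proposition \ref{prop:two} now follows from Proposition \ref{prop:coding}(a) and (\ref{eq:bounds}).

\subsection{Three paths}\label{sec:three}

Let time be discrete, and let the tap autocorrelations $R_\tau(s)$ have finite support. Copies of an input $x$, separated by long guard intervals, produce i.i.d.\ output blocks. Proposition \ref{prop:coding}, applied to these blocks, shows that $C_p(P)=\sup_xD(x)/\|x\|^2$.

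Put $r_s(\tau)=R_\tau(s)$ and $z^s_k=x_k\overline{x_{k-s}}$. Then $K_x(k,k-s)=(r_s*z^s)_k$, so
\begin{equation}\label{eq:trK2}
\tr K_x^2=\sum_{s\in\IZ}\|r_s*z^s\|^2 .
\end{equation}
Lags $s$ and $-s$ contribute equally. Let $\kappa$ be the supremum of $\tr K_x^2/\|x\|^2$ over finitely supported $x\ne0$ with $|x_k|\le1$. For these inputs, the eigenvalues of $K_x$ are at most $\Gamma=\sum_\tau\max_\omega S(\omega,\tau)$. Since $\frac12\lambda^2(1-\lambda)\le f(\lambda)\le\frac12\lambda^2$,
\begin{equation}\label{eq:kappa}
\tfrac12P\kappa(1-P\Gamma)\le C_p(P)\le\tfrac12P\kappa .
\end{equation}

For Proposition \ref{prop:hard}(a), take taps at delays $0,1,2$ with spectra
\[
\tfrac13+\tfrac16(\cos2\omega+\cos4\omega),\qquad\tfrac13+\tfrac16\cos4\omega,\qquad\tfrac13-\tfrac16\cos2\omega .
\]
Then $r_0=\frac13(1,1,1)$, $r_2=\frac1{12}(1,0,-1)$, $r_4=\frac1{12}(1,1,0)$, and $\Gamma=5/3$. For every $\theta$,
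\[
\int q_\theta^2\dw=1+\tfrac2{144}\big(|1-e^{4\ii\theta}|^2+|1+e^{4\ii\theta}|^2\big)=\tfrac{19}{18},
\]
so $V(P)\le\frac12P\cdot\frac{19}{18}$. The periodic input $1,1,\ii,\ii,1,1,\ii,\ii,\ldots$ has $z_k^4=1$ and $z^2_{k-2}=-z^2_k$. Its long truncations give $\kappa\ge1+\frac2{144}(4+4)=\frac{10}9$. By (\ref{eq:kappa}), $C_p(P)>V(P)$ whenever $1-\frac53P>\frac{19}{20}$, that is, whenever $P<0.03$.

\subsection{Hardness of the general problem}

Let $B=-B\subset\IZ_N\setminus\{0\}$ and $2\le n\le N$. A {\em clique} is a list $\beta_0,\ldots,\beta_{n-1}\in\IZ_N$ with $\beta_k-\beta_{k'}\in B$ for all $k\ne k'$. Deciding whether a clique exists is NP-hard, with $N$ given in unary \cite{CGV98}. Appendix \ref{app:clique} recalls the reason.

\subsubsection{The channel}
Let $Q=4N$ and $F(\psi)=|Q^{-1}\sum_{j=0}^{Q-1}e^{\ii j\psi}|^2$. The $Q$ translates $F(\psi-2\pi\delta/Q)$, $\delta\in\IZ_Q$, sum to one. Define
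\[
\rho(\psi)=\sum_{\delta\in4B}F(\psi-2\pi\delta/Q)=\sum_{|j|<Q}\rho_je^{\ii j\psi}.
\]
Then $\rho$ is even, $0\le\rho\le1$, and $\rho(2\pi\beta/N)=1$ for $\beta\in B$. The coefficients are real, with $|\rho_j|<1/4$.

Place taps at the delays $jn$, $|j|<Q$. A common shift would make these delays nonnegative without changing $C_p$. Set
\[
R_{jn}(0)=2n,\qquad R_{jn}(\pm s)=\rho_j\quad(1\le s<n),\qquad R_0(\pm n)=R_n(\pm n)=\tfrac12,
\]
and let all other values be zero. Each spectrum lies between $n$ and $3n$, so this is a valid channel with $\Gamma\le6nQ$.

The filter $r_0$ has maximum gain $\sigma^2$. The filters $r_s$ with $1\le|s|<n$ have transfer function $\rho(n\omega)$, and $r_{\pm n}$ has transfer function $(1+e^{-\ii n\omega})/2$. Also $\|z^s\|\le\|x\|$. So (\ref{eq:trK2}) gives $\kappa\le\kappa_0:=\sigma^4+2n$.

\subsubsection{A clique gives equality}
Extend $\beta_k$ with period $n$, and let $x_k=\exp(2\pi\ii\beta_k\lfloor k/n\rfloor/N)$. Then $z^n$ has period $n$, so $r_n*z^n=z^n$. For $1\le s<n$,
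\[
(r_s*z^s)_k=z_k^s\,\rho\big(2\pi(\beta_k-\beta_{k-s})/N\big)=z_k^s .
\]
Long truncations of $x$ show that $\kappa=\kappa_0$.

\subsubsection{Near equality gives a clique}
Let $w=Qn$, $\eta=1/(12Q^2)$, and $\gamma=\eta^2/w^2$. Suppose that $x\ne0$, $|x_k|\le1$, and
\[
\mathcal E:=\kappa_0\|x\|^2-\tr K_x^2\le\gamma\|x\|^2 .
\]
Put $p_k=|x_k|^2$ and $b=\sum_kp_k(1-p_{k-1})=\|x\|^2-\|z^1\|^2$. Define
\[
A_k^{s,\delta}=\frac1Q\sum_{j=0}^{Q-1}e^{2\pi\ii j\delta/Q}z^s_{k-jn},\qquad
e_k=\tfrac14|z_k^n-z^n_{k-n}|^2+\sum_{s=1}^{n-1}\sum_{\delta\notin4B}|A_k^{s,\delta}|^2 .
\]
Since $1-\rho^2\ge1-\rho$, Parseval's theorem gives, for $1\le s<n$,
\[
\|z^s\|^2-\|r_s*z^s\|^2\ge\sum_{\delta\notin4B}\sum_k|A_k^{s,\delta}|^2 .
\]
Also $\|z^n\|^2-\|r_n*z^n\|^2=\frac14\sum_k|z_k^n-z_{k-n}^n|^2$. Every lag contributes a nonnegative amount to $\mathcal E$, so $b+\sum_ke_k\le\mathcal E$.

For $p,p',p''\in[0,1]$ we have $p(1-p'')\le p(1-p')+p'(1-p'')$. By induction, $\sum_kp_k(1-p_{k-l})\le lb$ for $l\ge1$. Therefore
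\[
\sum_kp_k\sum_{l=1}^w(1-p_{k-l}+e_{k-l})\le w^2\mathcal E\le\eta^2\sum_kp_k .
\]
So there are $w$ consecutive times on which $1-p_k\le\eta^2$ and $e_k\le\eta^2$. After a shift, these times are $n-w,\ldots,n-1$.

On this window let $u_k=x_k/|x_k|$, so that $|u_k-x_k|\le\eta$. Write $u_k\overline{u_{k-n}}=e^{\ii\psi_k}$. Then $|e^{\ii\psi_k}-z^n_k|\le2\eta$ and $|z_k^n-z_{k-n}^n|\le2\eta$. Hence $|e^{\ii\psi_k}-e^{\ii\psi_{k-n}}|\le6\eta$ whenever $k,k-n,k-2n$ lie in the window. Telescoping gives
\[
|x_{k-jn}-u_ke^{-\ii j\psi_k}|\le\eta+3j(j-1)\eta\le3Q^2\eta=\tfrac14\qquad(0\le k<n,\ 0\le j<Q).
\]
For $0\le k'<k<n$, it follows that
\[
|A_k^{k-k',\delta}|\ge F(\psi_k-\psi_{k'}-2\pi\delta/Q)^{1/2}-\tfrac12 .
\]
Choose $\delta$ so that $2\pi\delta/Q$ is within $\pi/Q$ of $\psi_k-\psi_{k'}$ modulo $2\pi$. The right side is then at least $2/\pi-1/2>\eta$. Since $e_k\le\eta^2$, this forces $\delta\in4B$. Thus $N(\psi_k-\psi_{k'})/2\pi$ is within $1/8$ of $B$ modulo $N$.

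Let $\beta_k$ be the integer nearest to $N(\psi_k-\psi_0)/2\pi$. Then $\beta_k-\beta_{k'}$ is an integer within $3/8$ of $B$ modulo $N$, so it lies in $B$. This is a clique.

\subsubsection{Conclusion of the reduction}
It has been shown that $\kappa=\kappa_0$ if a clique exists, and $\kappa\le\kappa_0-\gamma$ otherwise. Round each $\rho_j$ to a rational number in $[-\frac14,\frac14]$, with error at most $\zeta$. By (\ref{eq:trK2}), $\sqrt\kappa$ changes by at most $2Q\sqrt{2n}\,\zeta$. So an inverse polynomial $\zeta$ changes $\kappa$ by at most $\gamma/8$.

Take $P=\gamma/(24nQ\kappa_0)$. By (\ref{eq:kappa}), $C_p(P)\ge\frac12P(\kappa_0-\frac38\gamma)$ if a clique exists, and $C_p(P)\le\frac12P(\kappa_0-\frac78\gamma)$ otherwise. The gap $P\gamma/4$ is inverse polynomial in $N$. This proves Proposition \ref{prop:hard}(b).

\section{CONCLUSION}\label{sec:conclusion}

For flat fading and one transmit antenna, the capacity per unit energy under a peak constraint has been determined for every stationary law of finite power. The penalty for not knowing the channel is the information that a full-power carrier reveals about it, whether or not the fading is Gaussian. Constant inputs remain optimal for independent transmit antennas, for ordered spectral density matrices, and for nested Doppler profiles. Chirps are optimal for two paths, but not for three, and the general WSSUS problem is NP-hard.

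Several questions are not settled here. No formula is given for MIMO channels outside the two classes considered, or for non-Gaussian channels with delay spread. The strong converse is proved only for flat fading in discrete time with one transmit antenna. The capacity per unit time of the discrete-time channel remains unknown in general.

\appendices
\section{PROOF OF COROLLARY \ref{cor:wideband}}

The bound $C(P_{ave},P)\le P_{ave}C_p(P)$ follows from the definitions. For the reverse bound, the time slots of Section \ref{sec:coding} are replaced by frequencies, as in \cite{Viterbi67}.

Let $x$ be the constant or chirp input of duration $T+O(1)$ used above, and let $G$ be the resulting stationary process. For message $j\in\{1,\ldots,M\}$, send $e^{\ii j\Omega t}x(t)$. In both models, this multiplies the noiseless output by $e^{\ii j\Omega t}$ in distribution. The decoder removes the chirp, demodulates at each frequency $j'\Omega$, and tests whether $\Lambda_T>RT$.

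For $j'=j$ the decoder sees $G+W$. For $j'\ne j$ it sees white noise plus $e^{\ii(j-j')\Omega t}G(t)$. By the Riemann--Lebesgue lemma, the indefinite integral of this last term tends to zero uniformly on $[0,T]$, almost surely, as $\Omega\to\infty$. Since $\Lambda_T$ is continuous, the upper limit of the false alarm probability is at most $me^{-RT}$.

For fixed $T$ and $M$, the error bound of Section \ref{sec:coding} therefore holds up to an arbitrarily small term once $\Omega$ is large. Pad each codeword with silence to total duration $(T+O(1))P/P_{ave}$, which meets the average power constraint. Since $R$ may be taken arbitrarily close to $PC_p(P)$, the rate $P_{ave}C_p(P)$ is achievable.

\section{CLIQUES IN CIRCULANT GRAPHS}\label{app:clique}

The following reduction is of the kind used in \cite{CGV98}. Given a graph on $\{1,\ldots,v\}$, let $J=3v^2+1$, $a_u=u+Ju^2+J^2u^3$, and $N=3a_v+1$. A sum of three labels modulo $N$ determines the first three power sums of their indices, and hence the multiset of indices. Let $B$ consist of the differences $a_u-a_w$ over adjacent vertices $u,w$. The labels of an $n$-clique of the graph form a clique for $B$.

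Conversely, translate a clique for $B$ so that it contains $0$. Its other members have the form $a_u-a_w$, with $u,w$ adjacent. Suppose two members $a_u-a_w$ and $a_{u'}-a_{w'}$ differ by $a_y-a_{y'}\in B$. Then $\{u,w',y'\}=\{w,u',y\}$ as multisets. So either $u=u'$ and $w,w'$ are adjacent, or $w=w'$ and $u,u'$ are adjacent. Distinct ordered pairs, any two of which agree in one coordinate, must all agree in the same coordinate. The common vertex and the $n-1$ other vertices form an $n$-clique of the graph.

\end{document}
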